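\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\lra{\longrightarrow}
\def\lr#1{\langle#1\rangle}
\def\ov#1{\overline{#1}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\fM{\mathfrak M}
\def\fI{\mathfrak i}
\def\fo{\mathfrak o}
\def\fr{\mathfrak r}
\def\fs{\mathfrak s}
\def\Si{\Sigma}
\def\si{\sigma}
\def\om{\omega}
\def\vph{\varphi}
\def\prt{\partial}
\def\dbar{\bar\partial}
\def\nd{\mathrm d}
\def\ee{\mathrm e}
\def\ori{\mathrm{or}}
\def\Ltop{\Lambda^{\mathrm{top}}}

\begin{document}

\title{An Orientability Criterion in Real Gromov-Witten Theory}
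\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We characterize the connected real symplectic manifolds whose moduli spaces of
stable real $(J,\nu)$-maps are all orientable.
The complex dimension must be odd, and a certain mod~2 characteristic number
must vanish on the invariant 2-cycles that bound.
We also determine when the orientations can be chosen to obey the sign rules of
Georgieva and Zinger, and we classify all such choices.
Our condition is strictly weaker than the existence of a real orientation,
already for projective threefolds.
For a compact simply connected manifold without 2-torsion in the second homology,
we show that a real orientation is necessary as well as sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

\noindent
Signed counts of real curves rest on orientations of the moduli spaces of stable real maps,
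and such orientations need not exist.
Georgieva and Zinger found a sufficient condition that applies in all genera,
first for maps from smooth domains~\cite{GZ0} and then for the compactified spaces~\cite{GZ1}.
Georgieva and Ionel~\cite{GI} relaxed this condition.
To our knowledge, the most general result so far is \cite[Theorem~1.2]{GZ}.
It orients the moduli spaces under the relaxed condition and describes how the orientations
behave under disjoint unions, doubling, and the formation of nodes.
In this paper, we replace its hypothesis by one that is necessary and sufficient.\\

\noindent
Let $X$ be a space with an involution~$\phi$ and fixed locus~$X^{\phi}$.
A \textsf{real bundle pair} $(V,\vph)$ over~$(X,\phi)$ is a complex vector bundle
with an antilinear involution covering~$\phi$.
Its fixed locus $V^{\vph}$ is a real vector bundle over~$X^{\phi}$.
A \textsf{real orientation} $\fr=(L,[\psi],\fs)$ on $(V,\vph)$, in the sense of
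\cite[Definition~1.1]{GZ}, consists of a complex line bundle~$L$ over~$X$,
a homotopy class of isomorphisms
$$\psi\colon\Ltop_{\C}(V,\vph)\lra L\otimes_{\C}\phi^*\ov L$$
of real bundle pairs, and a spin structure~$\fs$ on $V^{\vph}\oplus L^*|_{X^{\phi}}$.
The conjugation on the target of~$\psi$ interchanges the two factors,
and $V^{\vph}$ is oriented by the vectors $\psi^{-1}(v\otimes v)$.\\

\noindent
Denote by $C_*^+(X)$ and $C_*^-(X)$ the complexes of integral singular chains on which $\phi_*$
acts by $+1$ and~$-1$, respectively, and by $H_*^{\pm}(X)$ their homology.
Suppose $\fo$ is an orientation of~$V^{\vph}$.
A \textsf{framing} is a choice of trivializations of $\Ltop_{\C}(V,\vph)$ and
$V^{\vph}\oplus\R^2$ along all points and paths, compatible with~$\fo$;
see Section~\ref{nota_sec}.
Framings always exist. The obstruction cocycles
$$\kappa\in C^2(X;\Z)\qquad\hbox{and}\qquad w\in C^2(X^{\phi};\Z_2)$$
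of a framing represent $c_1(V)$ and $w_2(V^{\vph})$, and $\phi^*\kappa=-\kappa$.
We combine them into a homomorphism
\begin{equation}\label{theta_e}
\theta\colon C_2^+(X)\lra\Z_2,\qquad
\theta(a+\phi_*a+f)=\kappa(a)+w(f)\quad\forall\,a\in C_2(X),~f\in C_2(X^{\phi}).
\end{equation}
Its values on cycles depend only on $(V,\vph)$ and~$\fo$.

\begin{dfn}\label{weak_dfn}
A \textsf{weak real orientation} on $(V,\vph)$ consists of an orientation~$\fo$ of~$V^{\vph}$,
a framing, and a cocycle $\beta\in C^2(X;\R/\Z)$ such that $\beta=\theta/2$ on~$C_2^+(X)$.
It is a \textsf{mod~2 real orientation} if in addition $2\beta=0$.
\end{dfn}

\noindent
Let $(X,\om,\phi)$ be a \textsf{real symplectic manifold}, i.e.~$\phi^*\om=-\om$.
We apply the above notions to the pair $(TX,\nd\phi)$.
Fix an $\om$-tame almost complex structure~$J$ with $\phi^*J=-J$.
We write $\ov\fM_{g,\ell}^{\phi;\bullet}(B;J)$ for the moduli space of stable real
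$J$-holomorphic maps of degree~$B$ and arithmetic genus~$g$,
with $\ell$ conjugate pairs of marked points and possibly disconnected domains.
We write $\ov\fM_{g,\ell}^{\phi}(B;J,\nu)$ for its analogue with connected domains
and with the equation perturbed by a real inhomogeneous term~$\nu$.
Orientations always refer to the virtual tangent bundles.

\begin{thm}\label{main_thm}
Suppose $(X,\om,\phi)$ is a connected real symplectic manifold of dimension $2n>0$.
The following conditions are equivalent.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{orient_it} The moduli spaces $\ov\fM_{g,\ell}^{\phi}(B;J,\nu)$ are orientable
for all $g$, $\ell$, $B$, and~$\nu$.
\item\label{theta_it} The number $n$ is odd, and $X^{\phi}$ has an orientation for which
$\theta$ vanishes on every invariant 2-cycle that bounds in~$X$.
\item\label{weak_it} The number $n$ is odd, and $(X,\om,\phi)$ admits a weak real orientation.
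\end{enumerate}
If $n$ is odd and $X^{\phi}$ is orientable, but \ref{theta_it} fails, then
\ref{orient_it} fails in every degree~$B$ represented by a continuous real map.
\end{thm}

\noindent
The next theorem extends \cite[Theorem~1.2]{GZ} to this setting.
A \textsf{phase orientation} of a real line is an orientation multiplied by a unit complex number,
with multiplication by~$-1$ understood as reversal.
On a line bundle, a phase orientation is required to be locally constant.

\begin{thm}\label{prop_thm}
Suppose $(X,\om,\phi)$ is a real symplectic $2n$-manifold with $n$ odd.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item A mod~2 real orientation induces orientations on all moduli spaces
$\ov\fM_{g,\ell}^{\phi;\bullet}(B;J)$ and $\ov\fM_{g,\ell}^{\phi}(B;J,\nu)$.
Every real orientation gives rise to a mod~2 real orientation that induces
the orientations of \cite[Theorem~1.2]{GZ}.
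\item The induced orientations have the following properties.
\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*),leftmargin=*]
\item\label{P1} The natural isomorphism between the tangent space at a disjoint union of maps of
genera $g_1,g_2$ and the direct sum of the tangent spaces at these maps has sign
$(-1)^{(n-1)(g_1-1)(g_2-1)/2}$.
\item\label{P2} Under the doubling of complex degree~$B$ maps that turns the marked points
$z_i$ with $i\in S^-$ into~$z_i^-$ and the others into~$z_i^+$,
the induced orientation pulls back to the complex orientation multiplied by
$(-1)^{|S^-|}\ee^{-2\pi\fI\lr{\beta,\phi_*B}}$.
\item\label{P3} The intrinsic and pullback orientations of \cite[Section~3.4]{GZ}
agree for maps with a distinguished conjugate pair of nodes.
They are opposite for maps with a distinguished isolated real node.
\item\label{P4} On the space of degree~$B$ maps from~$\P^1$ with the standard conjugation,
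the induced orientation agrees with that of the associated relative spin structure
if and only if $\lr{c_1(X,\om),B}\not\in4\Z$.
\end{enumerate}
\item Any weak real orientation induces phase orientations on these moduli spaces
that satisfy \ref{P1}--\ref{P3}.
They become orientations after division by constants that depend only on the class
of the map in~$H_2^-(X)$.
\end{enumerate}
\end{thm}

\noindent
Properties \ref{P1}--\ref{P4} are the first claims of Propositions~3.12--3.14, 3.16, and~3.18
in~\cite{GZ}, with $c_1(L)/2$ replaced by~$\beta$.
The other claims there concern the convention of~\cite{GZ1},
which differs by the explicit sign in \cite[Remark~3.21]{GZ}.
The hypotheses of Theorem~\ref{prop_thm} are also optimal.
By Theorem~\ref{class_thm}, every system of orientations (resp.~phase orientations)
of the relevant determinant lines that obeys the sign rules behind \ref{P1}--\ref{P3}
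comes from an essentially unique mod~2 (resp.~weak) real orientation.\\

\noindent
Neither of the implications
$$\hbox{real orientation}\quad\Longrightarrow\quad\hbox{mod~2 real orientation}
\quad\Longrightarrow\quad\hbox{weak real orientation}$$
can be reversed; see Examples~\ref{HW_eg} and~\ref{Enr_eg}.
The latter is a projective threefold whose moduli spaces are all orientable,
but which has no system of orientations obeying the sign rules.
On the other hand, the three existence conditions coincide if $X$ is compact,
$H_1(X;\Z_2)=0$, and $H_2(X;\Z)$ has no 2-torsion; see Proposition~\ref{sc_prp}.
For such manifolds, Theorem~\ref{main_thm} is a converse to the orientability statement
of \cite[Theorem~1.2]{GZ}.
The perturbations in Theorem~\ref{main_thm}\ref{orient_it} cannot be omitted,
as the noncompact Example~\ref{exact_eg} shows.
We do not know whether, for compact~$X$, a failure of~\ref{theta_it} is always visible
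with $\nu=0$ and a suitable~$J$.\\

\noindent
Along the way, we compute the first Stiefel-Whitney class of the compactified moduli spaces
whenever $X^{\phi}$ is orientable; see Corollary~\ref{w1_crl}.
Holonomy formulas were obtained earlier by Georgieva~\cite{Ge} for bordered domains
and by Cr\'etois~\cite{Cr} for smooth symmetric domains,
in the latter case in terms of Pin structures and auxiliary divisors.
These formulas also cover non-orientable fixed loci, which ours does not.
The use of a mod~2 class in place of a bundle is modeled on relative spin structures
\cite{FOOO,WW}.
Evaluating a cocycle on one half of a symmetric surface and correcting by a boundary term
is the idea behind the unoriented surface holonomy of~\cite{SSW,GSW}.
The stabilization in Section~\ref{loops_subs} is an equivariant form of
the familiar handle-sliding argument, as used for example in~\cite{Li}.
The signs in Proposition~\ref{GZ_prp}, on which our construction rests, are due to~\cite{GZ}.\\

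\noindent
Section~\ref{nota_sec} fixes the notation.
In Section~\ref{orient_sec}, we show that real orientations always exist on the domain of a map,
compare any two of them, and deduce Theorem~\ref{prop_thm}.
In Section~\ref{loops_sec}, we construct enough loops of real maps to complete the proof of
Theorem~\ref{main_thm}, and we classify the systems of orientations.
Section~\ref{eg_sec} compares Definition~\ref{weak_dfn} with the earlier notion.

\section{Notation and terminology}
\label{nota_sec}

\noindent
A \textsf{triangulation} of a space with an involution will mean the barycentric subdivision
of an equivariant triangulation.
Each simplex is then either fixed pointwise or taken to a different simplex,
and its vertices are ordered invariantly.
The simplicial chains thus form a subcomplex of $C_*(X)$, and they compute $H_*^{\pm}(X)$.
We refer to~\cite{Br} for the standard facts about such complexes.\\

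\noindent
We call $h\in C_2(X)$ a \textsf{half-cycle} if $\prt h$ is invariant.
The half-cycles form a subgroup $Z(X)$ of~$C_2(X)$.
It is a direct summand, because the quotient embeds into the free group~$C_1^-(X)$.
The homomorphism $1-\phi_*$ maps $C_*(X)$ onto $C_*^-(X)$ with kernel $C_*^+(X)$,
and so it induces an isomorphism
\begin{equation}\label{H2_e}
Z(X)\big/\big(\prt C_3(X)+C_2^+(X)\big)\approx H_2^-(X).
\end{equation}

\vspace{.1in}

\noindent
A \textsf{framing} $\zeta$ of a Hermitian line bundle $L$ over~$X$ assigns a unit vector
$\zeta_x\in L_x$ to each point~$x$, and a unit section~$\zeta_{\alpha}$ of~$\alpha^*L$
from $\zeta_{\alpha(0)}$ to~$\zeta_{\alpha(1)}$ to each path~$\alpha$.
No continuity in $x$ or~$\alpha$ is required.
The winding numbers of~$\zeta$ around the singular 2-simplices form a cocycle
$\lambda_{\zeta}$ representing~$c_1(L)$.
A framing of an oriented real vector bundle of rank at least~3 is defined in the same way,
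using oriented frames. Its obstruction cocycle represents~$w_2$.\\

\noindent
Let $(V,\vph)$ be a real bundle pair of positive rank with an invariant metric.
An orientation~$\fo$ of~$V^{\vph}$ determines a unit section of $\Ltop_{\C}V$ over~$X^{\phi}$.
A \textsf{framing} of $(V,\vph,\fo)$ is a pair $t=(t^{\C},t^{\R})$, where
$t^{\C}$ is a framing of~$\Ltop_{\C}V$ that commutes with the conjugation and equals this section
over~$X^{\phi}$, and $t^{\R}$ is a framing of $V^{\vph}\oplus\R^2$.
One obtains $t^{\C}$ by making an arbitrary choice for one member of each conjugate pair
of non-fixed points, and then of non-fixed paths.
The cocycles of $t^{\C}$ and~$t^{\R}$ are $\kappa$ and~$w$.
Since $\kappa$ vanishes on~$C_2(X^{\phi})$, the homomorphism~\eqref{theta_e} is well-defined.
It vanishes on~$\prt C_3^+(X)$.
A change of framing changes $\kappa$ by the coboundary of an anti-invariant cochain
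and $w$ by a coboundary, and so it does not change~$\theta$ on cycles.
Framings, the homomorphism~$\theta$, and weak real orientations pull back by equivariant maps.

\begin{lmm}\label{exist_lmm}
An orientation~$\fo$ and a framing~$t$ extend to a weak real orientation if and only if
$\theta(\prt b)=0$ for every $b\in C_3(X)$ with $\prt b$ invariant.
If $X$ is triangulated, it is enough to test simplicial chains~$b$.
In particular, the condition holds if $\dim X\le2$.
\end{lmm}

\begin{proof}
The condition says that the zero homomorphism on $\prt C_3(X)$ and the homomorphism $\theta/2$
on~$C_2^+(X)$ agree on the intersection of their domains.
If they do, they extend over~$C_2(X)$, because $\R/\Z$ is divisible.
The number $\theta(\prt b)$ vanishes if $b$ is invariant or is a boundary.
It thus depends only on the class of $b-\phi_*b$ in~$H_3^-(X)$, which gives the second claim.
\end{proof}

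\noindent
A \textsf{symmetric surface} $(\Si,\si)$ is a compact Riemann surface with an anti-holomorphic
involution; it may be nodal, disconnected, or empty.
Its nodes either come in conjugate pairs or are real.
A real node is an \textsf{$E$-node} if it is isolated in~$\Si^{\si}$
and an \textsf{$H$-node} otherwise.
We denote by $\tau$ and~$\eta$ the involutions on~$\P^1$ with and without fixed points.
A \textsf{doublet} is a symmetric surface $\Si_1\sqcup\Si_2$ with $\si(\Si_1)=\Si_2$;
it is \textsf{spherical} if $\Si_1=\P^1$.
A \textsf{half} of~$\Si$ is a half-cycle $h\in Z(\Si)$ such that $h-\si_*h$ represents
the fundamental class.
Since $H_2^-(\Si)$ injects into~$H_2(\Si)$, any two halves differ by an element of
$\prt C_3(\Si)+C_2^+(\Si)$.\\

\noindent
A \textsf{real map} is a continuous equivariant map $u\colon\Si\lra X$.
It has a class $u_*[\Si]$ in~$H_2^-(X)$.
A real map from a doublet is called \textsf{constant} if it is locally constant.
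A \textsf{family} of real maps is a continuous equivariant map to~$X$ from the total space
of a family of symmetric surfaces, i.e.~of a family locally pulled back from
the real part of a versal deformation.
\textsf{Paths} and \textsf{loops} are families over $[0,1]$ and~$S^1$;
nodes may form and be smoothed along them.
Near any parameter~$s_0$, there is a continuous family of equivariant \textsf{collapses}
$$c_s\colon\Si_s\lra\Si_{s_0},\qquad c_{s_0}=\mathrm{id},$$
which contract the vanishing circles and preserve the fundamental classes.
For $s$ close to~$s_0$, the maps $u_s$ and $u_{s_0}\circ c_s$ are uniformly close.
They are thus equivariantly homotopic, continuously in~$s$.\\

\noindent
Suppose $(V,\vph)$ has rank~$k$.
For a real map~$u$, we denote by $\cO(u)$ the two-element set of homotopy classes of isomorphisms
$$\det D_{u^*(V,\vph)}\approx\det\big(k\dbar_{(\Si,\si)}\big)$$
between the determinant lines of real Cauchy-Riemann operators on~$u^*(V,\vph)$
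and on the trivial rank~$k$ pair.
These sets form a double cover~$\cO$ of the base of every family; see \cite[Section~4.3]{GZ1}.
The standard isomorphisms of determinant lines in \cite[Sections~2,~3.1]{GZ},
applied to both sides, provide
\begin{itemize}[leftmargin=*]
\item a product $\cO(u_1)\times\cO(u_2)\lra\cO(u_1\sqcup u_2)$;
\item an identification $\cO(u\circ q)\approx\cO(u)$ if $q$ is the normalization
at a conjugate pair of nodes;
\item an identification $\cO(u\circ q)\approx\cO(u)$ if $q$ is the normalization at an $E$-node~$x$;
it uses an orientation of $V^{\vph}_{u(x)}$ and changes sign with this orientation;
\item an element $\ori_{\C}\in\cO(u)$ if $\Si$ is a doublet,
given by the complex orientations over~$\Si_1$.
\end{itemize}
All of these vary continuously in families.\\

\noindent
If $g+\ell\ge2$, a \textsf{real inhomogeneous term}~$\nu$ is a smooth conjugation-invariant
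$TX$-valued vertical $(0,1)$-form on the product of~$X$ with the universal curve over
the real Deligne-Mumford orbifold~$\R\ov\cM_{g,\ell}$, vanishing near the nodes; cf.~\cite{Zi}.
Otherwise, $\nu=0$.
The perturbed equation is $\dbar_Ju=\nu$.

\section{Comparisons of orientations}
\label{orient_sec}

\subsection{Distinguished orientations}
\label{dist_subs}

\noindent
We first state the results of~\cite{GZ} that we use.
They concern real orientations over the domain of a map, which need not come from the target.

\begin{prp}[{\cite[Section~3.2]{GZ}}]\label{GZ_prp}
Let $u$ be a real map with domain~$\Si$ of arithmetic genus~$g$.
A real orientation $\fr=(L,[\psi],\fs)$ on $u^*(V,\vph)$ determines an element
$\ori_{\fr}\in\cO(u)$ that depends only on the isomorphism class of~$\fr$.
These elements have the following properties.
\begin{enumerate}[label=(O\arabic*),leftmargin=*]
\item\label{O1} If $\fr$ is defined over the total space of a family,
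then $\ori_{\fr}$ is continuous.
\item\label{O2} $\ori_{\fr_1\sqcup\fr_2}=(-1)^{(g_1-1)(g_2-1)}\ori_{\fr_1}\!\cdot\ori_{\fr_2}$
for a disjoint union of surfaces of genera $g_1$ and~$g_2$.
\item\label{O3} $\ori_{q^*\fr}=-\ori_{\fr}$ if $q$ is the normalization at a conjugate pair of nodes,
and $\ori_{q^*\fr}=(-1)^{g-1}\ori_{\fr}$ if $q$ is the normalization at an $E$-node
and the real fiber there is oriented by~$\fr$.
\item\label{O4} $\ori_{\fr}=(-1)^{g_1-1+\deg L|_{\Si_2}}\ori_{\C}$ if $\Si$ is a doublet
and $\Si_1$ has genus~$g_1$.
\end{enumerate}
\end{prp}

\noindent
Statements \ref{O2}--\ref{O4} are the first claims of Corollaries~3.6--3.9 in~\cite{GZ}.
The element $\ori_{\fr}$ is built from the trivialization of
$u^*V\oplus L^*\oplus\si^*\ov L^*$ determined by~$\fr$ and from the complex orientation
of~$\det D_{L^*}$.
Both extend from any fiber of a family to the nearby fibers, which gives~\ref{O1}.\\

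\noindent
For the rest of this section, we fix an orientation~$\fo$ of~$V^{\vph}$ and a framing~$t$.
We use their pullbacks on all pullbacks of~$(V,\vph)$,
and we consider only the real orientations that induce~$\fo$.

\begin{lmm}\label{adapt_lmm}
A real orientation~$\fr$ on $(V,\vph)$ determines a homomorphism
$Z(X)\lra\Z_2$, written $h\mapsto\fr(h)$, which commutes with pullbacks and satisfies
\begin{equation}\label{rh_e}
\fr(\prt b+z)=\theta(z)\qquad\forall\,b\in C_3(X),~z\in C_2^+(X).
\end{equation}
It is the mod~2 reduction of a cocycle~$\lambda$ representing~$c_1(L)$.
In particular, $\lambda/2$ is a mod~2 real orientation.
\end{lmm}

\begin{proof}
Choose a unitary representative~$\psi$.
We call a framing~$\zeta$ of~$L$ \textsf{adapted} if
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\psi(t^{\C}_x)=\zeta_x\otimes\zeta_{\phi(x)}$ and
$\psi(t^{\C}_{\alpha})=\zeta_{\alpha}\otimes\zeta_{\phi\circ\alpha}$
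for all points~$x$ and paths~$\alpha$;
\item the frames $(t^{\R}_x,\zeta_x^*,\fI\zeta_x^*)$ with $x\in X^{\phi}$ have lifts to
the stabilization of~$\fs$ that are joined by lifts of the frames
$(t^{\R}_{\alpha},\zeta_{\alpha}^*,\fI\zeta_{\alpha}^*)$ for all paths $\alpha$ in~$X^{\phi}$.
\end{enumerate}
Condition~(i) is automatic over~$X^{\phi}$.
Condition~(ii) can be achieved path by path, since multiplying $\zeta_{\alpha}$ by a loop
of degree~1 in~$S^1$ changes the endpoint of the lift.
For a conjugate pair of non-fixed points or paths, we choose $\zeta$ freely on one member
and define it on the other by~(i).
Thus, adapted framings exist.
For $\lambda=\lambda_{\zeta}$, condition~(i) gives $\lambda-\phi^*\lambda=\kappa$,
and condition~(ii) gives $\lambda|_{X^{\phi}}=w$ mod~2.
Therefore, $\fr(h)\equiv\lambda(h)$ mod~2 satisfies~\eqref{rh_e}.\\

\noindent
Let $\zeta'$ be another adapted framing.
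By~(i), $\zeta_x'=\ee^{2\pi\fI f(x)}\zeta_x$ for some function $f\colon X\lra\R$,
not necessarily continuous, with $f\circ\phi=f$.
For $x\in X^{\phi}$, we adjust $f(x)$ by an integer so that the path
$\ee^{2\pi\fI sf(x)}\zeta_x$ with $s\in[0,1]$ joins the two lifts in~(ii).
These paths at the endpoints of~$\alpha$, together with $\zeta_{\alpha}$ and~$\zeta_{\alpha}'$,
form a loop.
Its winding number $m(\alpha)$ satisfies $\lambda_{\zeta'}-\lambda_{\zeta}=\delta m$.
By~(i), $m(\phi\circ\alpha)=m(\alpha)$.
By~(ii), $m(\alpha)$ is even if $\alpha$ lies in~$X^{\phi}$.
Thus, $m$ is even on~$C_1^+(X)$, and so $\fr(h)$ does not depend on~$\zeta$.\\

\noindent
Any other unitary representative of~$[\psi]$ is $\ee^{2\pi\fI f}\psi$ with $f$ continuous
and $f\circ\phi=-f$.
The framing $\ee^{\pi\fI f}\zeta$ is adapted to it and has the same cocycle as~$\zeta$.
Finally, adapted framings pull back to adapted framings.
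\end{proof}

\begin{lmm}\label{key_lmm}
For every real map $u\colon\Si\lra X$, the pair $u^*(V,\vph)$ admits a real orientation~$\fr$.
For each half~$h$ of~$\Si$, the element
$$\ori(u,h)\equiv(-1)^{\fr(h)}\ori_{\fr}\in\cO(u)$$
is independent of the choice of~$\fr$.
\end{lmm}

\begin{proof}
Triangulate~$\Si$ so that the nodes are vertices.
The 1-skeleton~$\Si^{(1)}$ contains~$\Si^{\si}$, and $\si$ permutes the triangles freely.
Thus, there are simplicial integral 2-cochains~$\lambda$ with
\begin{equation}\label{lambda_e}
\lambda-\si^*\lambda=u^*\kappa.
\end{equation}
Given one, let $L$ be the line bundle with a trivialization~$\zeta$ over~$\Si^{(1)}$
and winding numbers~$\lambda$.
Condition~(i) above defines $\psi$ over~$\Si^{(1)}$.
By~\eqref{lambda_e}, $\psi$ extends equivariantly over~$\Si$.
The extension is unique up to homotopy, since $\pi_2(S^1)=0$.
Condition~(ii) defines a spin structure over~$\Si^{\si}$.
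We obtain a real orientation~$\fr_{\lambda}$, and $\zeta$ extends to an adapted framing for it.
Conversely, restricting an adapted framing to~$\Si^{(1)}$ shows that
every real orientation is isomorphic to some~$\fr_{\lambda}$.\\

\noindent
Two solutions of~\eqref{lambda_e} differ by an invariant cochain.
It is thus enough to compare $\fr=\fr_{\lambda}$ and $\fr'=\fr_{\lambda'}$ when
$\lambda'-\lambda$ equals~1 on a triangle~$\Delta$ and on~$\si\circ\Delta$ and vanishes elsewhere.
By~\eqref{rh_e}, $\fr'(h)-\fr(h)$ does not depend on the half~$h$.
A half consisting of one triangle from each conjugate pair shows that this difference is~1.
It remains to show that $\ori_{\fr'}=-\ori_{\fr}$.\\

\noindent
Let $D$ be a closed disk in the interior of~$\Delta$.
We can take $L'=L\otimes N$, where $N$ is trivialized outside the interior of $D\cup\si(D)$
and has relative degrees $\pm1$ and~$\mp1$ on the two disks.
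We can also assume that $\fr'$ agrees with~$\fr$ outside these disks.
After trivializing $u^*V$ and~$L$ over the disks compatibly with $\vph$ and~$\psi$,
we pinch $\prt D$ and~$\si(\prt D)$.
Both real orientations descend to the resulting nodal surface.
Its normalization at the new nodes is the disjoint union of a copy of~$\Si$
and a spherical doublet $\Si_1\sqcup\Si_2$.
The two real orientations agree on the copy of~$\Si$,
while $\deg L'|_{\Si_2}-\deg L|_{\Si_2}=\pm1$.
The signs in \ref{O2} and~\ref{O3} do not depend on the real orientation.
The claim thus follows from \ref{O1} and~\ref{O4}.
\end{proof}

\subsection{Induced orientations}
\label{induced_subs}

\noindent
By Section~\ref{nota_sec}, every path of real maps can be deformed, with its endpoints fixed,
into a finite concatenation of homotopies with a fixed topological domain
and paths of the form $u\circ c_s$.
Choose an anti-invariant fundamental cycle on the domain of each piece.
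The chain \textsf{swept out} by the path is the sum of the images of the prisms over these cycles
under the homotopies and of the images of anti-invariant 3-chains in the domains
that join consecutive fundamental cycles.
For a loop, it is a cycle in~$C_3^-(X)$.

\begin{prp}\label{hol_prp}
If a loop of real maps sweeps out the cycle $b-\phi_*b$,
then the holonomy of~$\cO$ along this loop is $(-1)^{\theta(\prt b)}$.
\end{prp}

\begin{proof}
Let $u_s$ be a path and $h_0,h_1$ be halves of the domains of $u_0,u_1$.
We claim that the chain swept out between the corresponding fundamental cycles is $b-\phi_*b$,
where
$$z\equiv u_{1*}h_1-u_{0*}h_0-\prt b\in C_2^+(X),$$
and that parallel transport takes $\ori(u_0,h_0)$ to $(-1)^{\theta(z)}\ori(u_1,h_1)$.
This claim is additive under concatenation, and so there are three cases to check.
For a change of half on a fixed domain, it follows from~\eqref{rh_e} over~$\Si$.
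For a homotopy, a real orientation over~$\Si$ extends over $\Si\times[0,1]$,
and the claim follows from~\ref{O1} and from~\eqref{rh_e} over $\Si\times[0,1]$.
For a path $u\circ c_s$ and the halves $h$ and~$c_{s*}h$, we take $b=0$ and $z=0$.
The claim then follows from~\ref{O1} and the identity $(c_s^*\fr)(h)=\fr(c_{s*}h)$.
For a loop, we take $h_1=h_0$ and obtain $z=-\prt b$.
\end{proof}

\begin{dfn}\label{coh_dfn}
A \textsf{coherent system} for $(V,\vph,\fo)$ assigns to each real map~$u$ an element
$\ori(u)$ of $\cO(u)\times_{\{\pm1\}}S^1$.
It is required to be invariant under isomorphisms of maps, to be locally constant in families,
to satisfy the identities in \ref{O2} and~\ref{O3} with $\fo$ used at the $E$-nodes,
and to equal $-\ori_{\C}$ on constant spherical doublets.
\end{dfn}

\begin{prp}\label{coh_prp}
If $\beta$ is a weak real orientation, then
$$\ori_{\beta}(u)\equiv\ee^{2\pi\fI\beta(u_*h)}\,\ori(u,h)$$
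is independent of the half~$h$ and defines a coherent system.
If $\Si$ is a doublet and $\Si_1$ has genus~$g_1$, then
\begin{equation}\label{dbl_e}
\ori_{\beta}(u)=(-1)^{g_1-1}\ee^{2\pi\fI\lr{\beta,u_*[\Si_2]}}\,\ori_{\C}.
\end{equation}
If $\beta$ arises from a real orientation~$\fr$ on~$(V,\vph)$, then $\ori_{\beta}(u)=\ori_{u^*\fr}$.
\end{prp}

\begin{proof}
Let $\fr$ be a real orientation on~$u^*(V,\vph)$.
By~\eqref{rh_e} and Definition~\ref{weak_dfn}, the homomorphism
\begin{equation}\label{char_e}
Z(\Si)\lra S^1,\qquad h\longmapsto\ee^{2\pi\fI\beta(u_*h)}(-1)^{\fr(h)},
\end{equation}
descends to a character of~$H_2^-(\Si)$.
Its value on the fundamental class is the ratio $\ori_{\beta}(u)/\ori_{\fr}$.
This character commutes with pullbacks.
Since it is equally defined over $\Si\times[0,1]$, it is invariant under homotopies of~$(u,\fr)$.
Collapses and normalizations preserve fundamental classes.
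The ratio is therefore locally constant in families, multiplicative under disjoint unions,
and unchanged by normalizations.
The corresponding requirements of Definition~\ref{coh_dfn} now follow from \ref{O1}--\ref{O3}.
For a doublet, we take $h$ to be a fundamental cycle of~$\Si_2$.
Then $\fr(h)=\deg L|_{\Si_2}$ mod~2, and \ref{O4} gives~\eqref{dbl_e}.
In the setting of the last claim, the character~\eqref{char_e} for $u^*\fr$ is trivial.
\end{proof}

\subsection{Orientations of moduli spaces}
\label{moduli_subs}

\noindent
Let $(V,\vph)=(TX,\nd\phi)$ for a real symplectic $2n$-manifold,
and let $\ov\fM$ be any of the moduli spaces of Theorem~\ref{prop_thm}.
We denote by $\det\dbar_{\C}$ the line bundle with fibers $\det\dbar_{(\Si,\si)}$.
By \cite[Propositions~5.9,~6.1]{GZ1}, its tensor product with the top exterior power of
the tangent bundle of the real Deligne-Mumford space has a natural orientation.
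As described in \cite[Section~3.3]{GZ}, this orientation and the forgetful morphism,
applied after a local stabilization of the domains, give a homotopy class of isomorphisms
\begin{equation}\label{TM_e}
\Ltop_{\R}(T\ov\fM)\approx\big(\!\det D_{(TX,\nd\phi)}\big)\otimes\big(\!\det\dbar_{\C}\big).
\end{equation}
This step involves no assumption on~$X$.
Combining it with Proposition~\ref{hol_prp}, we obtain the following formula.

\begin{crl}\label{w1_crl}
Suppose $X^{\phi}$ is oriented. If a loop~$\gamma$ in~$\ov\fM$ sweeps out the cycle $b-\phi_*b$, then
$$\big\langle w_1(\ov\fM),\gamma\big\rangle
=\theta(\prt b)+(n+1)\big\langle w_1(\det\dbar_{\C}),\gamma\big\rangle.$$
\end{crl}

\begin{proof}[Proof of Theorem~\ref{prop_thm}]
Since $n$ is odd, $(\det\dbar_{\C})^{\otimes(n+1)}$ is canonically oriented
as in \cite[Section~3.3]{GZ}.
Thus, \eqref{TM_e} identifies $\cO$ with the orientation cover of~$\ov\fM$,
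and $\ori_{\beta}$ is a phase orientation of~$\ov\fM$.
It is an orientation if $2\beta=0$.
Together with Lemma~\ref{adapt_lmm} and the last claim of Proposition~\ref{coh_prp}, this gives~(1).
For an arbitrary~$\beta$, choose a half-cycle~$h_A$ representing each class $A\in H_2^-(X)$.
If $u_*[\Si]=A$, then $2\beta(u_*h-h_A)=0$ by~\eqref{H2_e}.
Therefore, $\ee^{-2\pi\fI\beta(h_A)}\ori_{\beta}$ is an orientation on the open and closed subspace
of maps of class~$A$.\\

\noindent
The proofs of the first claims of Propositions~3.12--3.14 and~3.16 in~\cite{GZ}
use the real orientation only through the orientation of~$X^{\phi}$ and the statements
\ref{O1}--\ref{O4}.
Their other ingredients concern the Deligne-Mumford spaces and the parities of indices.
These parities are the same in our setting, since the degree of $u^*TX$ is $2\kappa(u_*h)$
and so is even.
By Proposition~\ref{coh_prp}, $\ori_{\beta}$ satisfies \ref{O1}--\ref{O3}.
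It also satisfies~\ref{O4} with $(-1)^{\deg L|_{\Si_2}}$ replaced by
$\ee^{2\pi\fI\lr{\beta,u_*[\Si_2]}}$, and $u_*[\Si_2]=-\phi_*B$ in the setting of~\ref{P2}.
This establishes \ref{P1}--\ref{P3}.\\

\noindent
Suppose $2\beta=0$. Let $u$ be a real map from~$(\P^1,\tau)$ and $h$ be a half obtained by
triangulating a disk bounded by the real circle.
The \textsf{associated relative spin structure} is the triple $(\fo,t^{\R},\beta)$.
Over the real circle, it selects the stable trivialization of $u^*TX^{\phi}$ given by~$t^{\R}$
if $\beta(u_*h)=0$ and the other one if $\beta(u_*h)=1/2$.
The relative spin structure associated with a real orientation~$\fr$ on $u^*(TX,\nd\phi)$
selects the trivialization whose sum with a trivialization of~$L^*$ over the disk induces~$\fs$.
By~(ii) in the proof of Lemma~\ref{adapt_lmm}, this is~$t^{\R}$ if and only if $\fr(h)=0$.
The two stable trivializations induce opposite orientations; see \cite[Section~8.1]{FOOO}.
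The ratio of the two relative spin orientations is thus the number~\eqref{char_e},
which is also $\ori_{\beta}(u)/\ori_{\fr}$.
The first claim of \cite[Corollary~3.10]{GZ} states that $\ori_{\fr}$ agrees with
its relative spin orientation if and only if $\deg u^*TX\in4\Z$.
The same therefore holds for~$\ori_{\beta}$.
By the proof of \cite[Proposition~3.18]{GZ}, the passage to the moduli space reverses
this comparison. This gives~\ref{P4}.
\end{proof}

\section{Loops of real maps}
\label{loops_sec}

\noindent
In this section, $X$ is a connected triangulated manifold with a smooth involution~$\phi$,
and $P$ is its 2-skeleton.
The connected components~$P_i$ of~$P^{\phi}$ correspond to those of~$X^{\phi}$.

\subsection{Surgeries on real maps}
\label{surg_subs}

\noindent
Let $\sim$ be the equivalence relation on the real maps to~$P$ generated by the following moves:
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
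\item\label{M1} moving along a path of real maps to~$P$;
\item\label{M2} normalizing a conjugate pair of nodes;
\item\label{M3} adding a constant spherical doublet as a disjoint component.
\end{enumerate}
This relation is compatible with disjoint unions.
We denote by $S_i$ a constant map from $(\P^1,\tau)$ to~$P_i$.
For a finite set~$I$ of indices, let $S_I$ be the disjoint union of the maps $S_i$ with $i\in I$.\\

\noindent
It is convenient to describe a smooth symmetric surface by its quotient~$\Si/\si$.
A sphere, a disk, and a projective plane then stand for a spherical doublet, $(\P^1,\tau)$,
and~$(\P^1,\eta)$, respectively.
Pinching a two-sided interior circle creates a conjugate pair of nodes.
Passing through an $E$-node trades a boundary circle for a crosscap.
Passing through an $H$-node cuts the quotient along an arc with endpoints on the boundary
and reglues it with a half-twist.

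\begin{lmm}\label{node_lmm}
We have $S_i\sqcup S_i\sim\emptyset$.
If $q$ is the normalization of the domain of~$u$ at a real node mapped to~$P_i$, then
$u\sim(u\circ q)\sqcup S_i$.
\end{lmm}

\begin{proof}
Move two copies of~$S_i$ to the same point, join them by a conjugate pair of nodes,
and smooth these nodes. The quotient is now an annulus.
Trading both boundary circles for crosscaps turns it into a Klein bottle.
Pinching a two-sided non-separating circle and normalizing gives a sphere,
which we remove by~\ref{M3}.\\

\noindent
Suppose the node is an $E$-node.
Attach $S_i$ to $u\circ q$ at the two preimages of the node and smooth the new nodes.
The result is homotopic to the smoothing of~$u$ in which the node becomes a real circle.
This gives the claim in this case.\\

\noindent
Suppose the node is an $H$-node.
Using~\ref{M1}, insert a constant copy of $(\P^1,\tau)$ at the node.
Its quotient is a disk attached at two boundary points $x_1$ and~$x_2$;
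we modify only this part of the domain.
Joining a copy of~$S_i$ to it as above gives an annulus with $x_1,x_2$ on the same boundary circle.
Trading the other circle for a crosscap gives a M\"obius band.
Choose an arc across this band whose endpoints separate $x_1$ from~$x_2$ on the boundary.
Passing through the corresponding $H$-node gives an annulus with $x_1,x_2$
on different boundary circles.
Pinching its core and normalizing gives two disks.
Smoothing the nodes at $x_1$ and~$x_2$ now yields $u\circ q$.
Thus, $u\sqcup S_i\sim u\circ q$, and the claim follows from the first statement.
\end{proof}

\begin{lmm}\label{null_lmm}
If $u\colon\Si\lra P$ is a real map with $u_*[\Si]=0$ in $H_2(P;\Z)$, then $u\sim S_I$ for some~$I$.
\end{lmm}

\begin{proof}
By Lemma~\ref{node_lmm}, it is enough to reduce $u$ to the empty map when we may also
create and normalize real nodes and discard the maps~$S_i$.
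We first smooth all nodes and make $u$ simplicial.
Since $\dim P\le2$, the simplicial chain $u_*[\Si]$ is zero.\\

\noindent
Let $\Delta$ be a triangle of~$P$ with $\phi(\Delta)\ne\Delta$.
The triangles of~$\Si$ mapped onto~$\Delta$ can be grouped into pairs of opposite degrees.
We identify the barycenters in each pair, do the conjugate operation over~$\phi(\Delta)$,
and smooth the nodes.
Each pair is thereby replaced by an annulus whose boundary circles are mapped to~$\prt\Delta$
with opposite degrees.
The map on this annulus can be deformed into~$\prt\Delta$, keeping it fixed on the boundary.
If instead $\Delta\subset P^{\phi}$, we identify the barycenter of each triangle over~$\Delta$
with its conjugate and smooth the resulting $E$-node to a real circle.
We then push the map radially into $\prt\Delta\subset P^{\phi}$.
After these operations, $u$ takes values in the 1-skeleton of~$P$.\\

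\noindent
Make $u$ simplicial again.
The preimages of the midpoints of the edges are disjoint circles.
If $\si$ preserves such a circle, then it preserves its co-orientation
and so acts on it by a reflection.
Pinching all of these circles thus creates only conjugate pairs of nodes and $H$-nodes.
After normalization, every component is mapped into the open star of a vertex.
Contracting these stars makes $u$ locally constant.\\

\noindent
Finally, pinching two-sided circles and normalizing breaks $\Si/\si$ into spheres,
disks, and projective planes.
The spheres are removed by~\ref{M3}.
The disks are maps~$S_i$, and so are the projective planes after passing through an $E$-node.
\end{proof}

\subsection{Construction of loops}
\label{loops_subs}

\noindent
Moves \ref{M2} and~\ref{M3} change the genus. We now turn them into paths.
A \textsf{wire} is a sphere attached to a surface at its two poles, called its \textsf{feet},
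and mapped to the target by the composition of the height function with a path.
Wires are attached in conjugate pairs at distinct non-real smooth points.
They do not change the degree of a map.\\

\noindent
A foot can be slid along any path in the complement of its wire and of the conjugate wire.
The conjugate foot follows, and the path of the wire is prolonged by the image of the track.
Whenever the foot meets a node, the real locus, or another foot, constant spheres bubble off,
just as for a moving marked point.
A slide is thus a path of real maps.
In the same way, wires can be carried along any path of real maps.\\

\noindent
Let $P'\subset P$ be a finite connected invariant subcomplex.
Let $v$ be a real map from a smooth connected surface to~$P'$ that is surjective on~$\pi_1$.
An \textsf{$N$-wiring} of a real map~$u$ to~$P'$ is a real map to~$P'$ with connected domain
obtained from $v\sqcup u$ by attaching $N$ conjugate pairs of wires.

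\begin{lmm}\label{wire_lmm}
Suppose $u$ and~$u'$ have the same arithmetic genus and are related by moves
\ref{M1}--\ref{M3} within~$P'$.
If $N$ is large enough, then every $N$-wiring of~$u$ is joined to every $N$-wiring of~$u'$
by a path of real maps to~$P'$.
\end{lmm}

\begin{proof}
We first show that any two $N$-wirings of~$u$ are joined by a path.
We can assume that the domain of~$u$ is smooth.
Consider the graph whose vertices are the components of the quotient of the domain of $v\sqcup u$
and whose edges are the pairs of wires.
Choose a spanning tree rooted at~$v$.
Working outward from the root, slide the inner foot of each wire in the tree onto the domain of~$v$.
Then slide both feet of each remaining wire onto this domain.
Every foot can now be moved to a prescribed point of its component.
Since $v$ is surjective on~$\pi_1$, sliding a foot around loops in the domain of~$v$
changes the homotopy class of the path of its wire arbitrarily.
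Any two $N$-wirings can therefore be brought to the same position.\\

\noindent
If $u'$ is obtained from~$u$ by~\ref{M1}, an $N$-wiring of~$u$ is carried to an $N$-wiring of~$u'$.
In the case of~\ref{M2}, replacing the two nodes by constant wires joins an $N$-wiring of~$u$
to an $(N\!+\!1)$-wiring of~$u'$.
In the case of~\ref{M3}, we attach the new doublet by one pair of wires,
shrink their paths, and smooth the new nodes.
This again joins an $(N\!+\!1)$-wiring of~$u'$ to an $N$-wiring of~$u$.
For a finite sequence of moves, there is thus an integer~$k$ such that the $N$-wirings of~$u$
are joined to the $(N\!+\!k)$-wirings of~$u'$ for all large~$N$.
Since the arithmetic genus is constant along paths, $k=0$.
\end{proof}

\noindent
Let $b=\Delta_1+\dots+\Delta_m$ be a sum of oriented 3-simplices of~$X$.
We denote by $u_b^1$ the real map from $m$ spherical doublets to~$P$ that takes the second sphere
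of the $j$-th doublet onto~$\prt\Delta_j$ by an orientation-preserving homeomorphism.
Contracting each $\Delta_j$ to a vertex gives a homotopy~$u_b^s$ in~$X$ from a constant map~$u_b^0$
to~$u_b^1$. It is stationary at a base point of each sphere.\\

\noindent
Suppose $(V,\vph)$ is a real bundle pair over~$X$, $\fo$ is an orientation of~$V^{\vph}$,
and $\prt b$ is invariant.
The degree $\prt b-\phi_*\prt b$ of~$u_b^1$ in~$P$ is then zero.
By Lemma~\ref{null_lmm}, we can choose a finite set~$I(b)$ with
\begin{equation}\label{Ib_e}
u_b^1\sim S_{I(b)}.
\end{equation}
By Lemma~\ref{exist_lmm}, $\fo$ extends to a weak real orientation~$\beta$ over~$P$,
although perhaps not over~$X$.
The element $\ori_{\C}$ is continuous along~$u_b^s$, and $\beta(\prt b)=\theta(\prt b)/2$.
By~\eqref{dbl_e}, parallel transport along~$u_b^s$ therefore acts by
\begin{equation}\label{jump_e}
\ori_{\beta}(u_b^0)\longmapsto(-1)^{\theta(\prt b)}\ori_{\beta}(u_b^1).
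\end{equation}

\begin{lmm}\label{flip_lmm}
Let $\fo'$ be the orientation that equals $(-1)^{\epsilon_i}\fo$ over~$P_i$,
and let $\theta'$ be the associated homomorphism.
If $b$ is a simplicial 3-chain with $\prt b$ invariant, then
$$\theta'(\prt b)=\theta(\prt b)+\sum_{i\in I(b)}\epsilon_i.$$
\end{lmm}

\begin{proof}
Extend $\fo'$ to a weak real orientation~$\beta'$ over~$P$, and let $\rho=\ori_{\beta'}/\ori_{\beta}$.
By Proposition~\ref{coh_prp}, $\rho$ is multiplicative under disjoint unions
and is invariant under \ref{M1}--\ref{M3}.
The map $S_i$ degenerates to a map with an $E$-node whose normalization is
a constant spherical doublet.
The identification at this node changes sign with the orientation of~$V^{\vph}$,
and so $\rho(S_i)=(-1)^{\epsilon_i}$.
Since $\rho(u_b^0)=1$, the claim follows from~\eqref{Ib_e} and from~\eqref{jump_e}
applied to $\beta$ and~$\beta'$.
\end{proof}

\begin{prp}\label{nec_prp}
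Let $(V,\vph)$ be a real bundle pair over~$X$ with $V^{\vph}$ orientable,
and let $B$ be the degree of a real map to~$X$.
If $\cO$ has trivial holonomy along every loop of degree~$B$ real maps with connected domains,
then $(V,\vph)$ admits a weak real orientation.
\end{prp}

\begin{proof}
Fix $\fo$ and $\beta$ as above.
We view each set $I(b)$ as a vector in $\bigoplus_i\Z_2$.
Suppose $b_1,\dots,b_r$ are simplicial 3-chains with invariant boundaries and
$I(b_1)+\dots+I(b_r)=0$.
We show that
\begin{equation}\label{sum_e}
\theta(\prt b_1)+\dots+\theta(\prt b_r)=0.
\end{equation}

\vspace{.1in}

\noindent
Let $u^s$ be the disjoint union of the maps~$u_{b_j}^s$.
By~\eqref{Ib_e} and Lemma~\ref{node_lmm}, $u^1\sim\emptyset\sim u^0$.
Choose a finite connected invariant subcomplex $P'\subset P$ that contains the images of
all maps in these moves and of a real map of degree~$B$.
Attaching wires to the latter and smoothing the nodes, we obtain a map~$v$ of degree~$B$
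as above Lemma~\ref{wire_lmm}.
For a large~$N$, we form an $N$-wiring of~$u^0$ whose feet on the spheres of~$u^0$
are exactly the base points.
The same wires can then be attached to $v\sqcup u^s$ for every~$s$.
We obtain a path $\widetilde u^s$ from an $N$-wiring of~$u^0$ to an $N$-wiring of~$u^1$.\\

\noindent
The normalization of~$\widetilde u^s$ at the feet is the disjoint union of~$u^s$ and
of a map independent of~$s$.
By \ref{O2} and~\ref{O3} for~$\ori_{\beta}$ and by~\eqref{jump_e},
transport along this path takes $\ori_{\beta}(\widetilde u^0)$ to $\ori_{\beta}(\widetilde u^1)$
multiplied by $-1$ to the power of the left-hand side of~\eqref{sum_e}.
By Lemma~\ref{wire_lmm}, we can return from $\widetilde u^1$ to~$\widetilde u^0$
through maps to~$P$, along which $\ori_{\beta}$ is continuous.
The resulting loop consists of degree~$B$ maps with connected domains.
Its holonomy is trivial by assumption, which gives~\eqref{sum_e}.\\

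\noindent
By~\eqref{sum_e}, the assignment $I(b)\mapsto\theta(\prt b)$ extends to a linear functional
$(\epsilon_i)_i$ on $\bigoplus_i\Z_2$.
For the corresponding orientation~$\fo'$, Lemma~\ref{flip_lmm} gives $\theta'(\prt b)=0$ for all~$b$.
The claim now follows from Lemma~\ref{exist_lmm}.
\end{proof}

\subsection{Loops in moduli spaces}
\label{nec_subs}

\begin{lmm}\label{nu_lmm}
Suppose $(X,\om,\phi)$ is a real symplectic manifold with $X^{\phi}$ orientable.
Let $\gamma$ be a loop of degree~$B$ real maps with connected domains of genus~$g$.
There exist $\ell$, $\nu$, and a loop in $\ov\fM_{g,\ell}^{\phi}(B;J,\nu)$ along which
$\cO$ and $\det\dbar_{\C}$ have the same holonomies as along~$\gamma$.
\end{lmm}

\begin{proof}
Since $X$ is an equivariant neighborhood retract, a family of real maps extends over
every small deformation of its family of domains.
We can thus assume that all but finitely many domains in~$\gamma$ are smooth.
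Cover the circle by finitely many arcs, and over each arc choose enough conjugate pairs of
non-real sections to make the domains stable and free of automorphisms.
Since the smooth fibers are connected, these sections extend over the circle, avoiding the nodes.
After a small perturbation, different pairs are disjoint,
and each pair crosses the real locus transversally at finitely many smooth fibers.
At each crossing, we let the pair bubble off on a constant real sphere.
This changes the family only at the parameter value of the crossing.
It does not change the kernel and cokernel bundles of~$\dbar_{\C}$.
It does not change the holonomy of~$\cO$ either, by~\ref{O1},
because a real orientation near the old fiber pulls back to the new family.\\

\noindent
The marked domains now form a loop in the automorphism-free locus of~$\R\ov\cM_{g,\ell}$.
This locus is a manifold, and we can assume that its dimension is at least~3.
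We deform the loop to a smooth embedded one with finitely many nodal fibers.
Its total space~$M$ is then a subspace of the universal curve.
We deform the map $u\colon M\lra X$ equivariantly so that it is constant near each node
and smooth elsewhere.
The formula $\nu(z,u(z))=\dbar_Ju(z)$ defines $\nu$ along the graph of~$u$.
Extending $\nu$ by a partition of unity and averaging over the conjugation,
we obtain a real inhomogeneous term for which every map in the loop is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Conditions \ref{theta_it} and~\ref{weak_it} are equivalent by Lemma~\ref{exist_lmm}.
They imply~\ref{orient_it} by Theorem~\ref{prop_thm}(3).
Suppose \ref{orient_it} holds.
The constant maps from a fixed stable marked copy of $(\P^1,\tau)$ form a copy of~$X^{\phi}$
in $\ov\fM_{0,2}^{\phi}(0;J,0)$.
The line bundle~\eqref{TM_e} restricts to $\Ltop_{\R}TX^{\phi}$ on it.
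Thus, $X^{\phi}$ is orientable.\\

\noindent
Joining the two spheres of a constant spherical doublet by a pair of wires and smoothing the nodes,
we obtain a real map $v\colon\Si\lra X$ with smooth connected domain.
Let $E$ be an elliptic curve defined over~$\R$.
Attach constant copies of $E$ and~$\ov E$ by their origins at a non-real point $p\in\Si$
and at~$\si(p)$, and slide $p$ to~$\si(p)$.
The isomorphism $E\approx\ov E$ closes this path into a loop.
All maps in the loop factor through~$v$.
By Lemma~\ref{key_lmm} and~\ref{O1}, the holonomy of~$\cO$ along it is trivial.
The cokernel of~$\dbar_{\C}$ along the loop is the direct sum of the fixed space
$\mathrm{cok}\,\dbar_{(\Si,\si)}$ and of $H^1(E;\mathcal O_E)\approx\C$.
The monodromy acts on the last summand by conjugation.
Thus, $\det\dbar_{\C}$ is not orientable along the loop.
By Lemma~\ref{nu_lmm} and~\eqref{TM_e}, $n$ is odd.\\

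\noindent
Suppose finally that $n$ is odd, $X^{\phi}$ is orientable, and $B$ is the degree of a real map.
If the spaces $\ov\fM_{g,\ell}^{\phi}(B;J,\nu)$ are orientable for all $g$, $\ell$, and~$\nu$,
then Lemma~\ref{nu_lmm} and~\eqref{TM_e} show that the hypothesis of Proposition~\ref{nec_prp} holds.
This gives~\ref{weak_it}, as well as the last claim of the theorem.
\end{proof}

\subsection{Classification of coherent systems}
\label{class_subs}

\noindent
We call two weak real orientations with the same orientation~$\fo$ and framing~$t$
\textsf{equivalent} if they agree on~$Z(X)$.
By~\eqref{H2_e}, the equivalence classes form a torsor over $\mathrm{Hom}(H_2^-(X),\R/\Z)$,
unless there are none.

\begin{thm}\label{class_thm}
Let $(V,\vph)$ be a real bundle pair over a connected manifold with an involution.
Fix an orientation~$\fo$ of~$V^{\vph}$ and a framing.
The assignment $\beta\mapsto\ori_{\beta}$ is a bijection from the equivalence classes of
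weak real orientations to the coherent systems for~$(V,\vph,\fo)$.
The systems with values in~$\cO$ correspond to the classes of mod~2 real orientations.
\end{thm}

\begin{proof}
We first note that every class in $H_2^-(X)$ is represented by a real map.
Given a simplicial cycle $h-\phi_*h$, take one oriented triangle for each of its terms,
counted with multiplicity, and let $\si$ interchange the triangles of $h$ and~$-\phi_*h$.
Over a non-fixed edge of~$X$, glue the sides in pairs of opposite orientations,
and use the conjugate pairing over the conjugate edge.
Over a fixed edge, glue each side to its conjugate.
The result is a closed oriented surface with an orientation-reversing involution
and a real map of the given class.\\

\noindent
The ratio $\ori_{\beta'}(u)/\ori_{\beta}(u)$ is $\ee^{2\pi\fI(\beta'-\beta)(u_*h)}$.
By the previous paragraph, the assignment is thus well-defined and injective.
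Similarly, $\ori_{\beta}$ takes values in~$\cO$ if and only if $2\beta$ vanishes on~$Z(X)$.
Since $Z(X)$ is a direct summand of~$C_2(X)$, this is the case if and only if $\beta$
is equivalent to a mod~2 real orientation.\\

\noindent
Let $\ori$ be a coherent system and $\beta$ be a weak real orientation over~$P$.
As in the proof of Lemma~\ref{flip_lmm}, the ratio $\rho=\ori/\ori_{\beta}$ is multiplicative,
is invariant under~$\sim$, and equals~1 on each~$S_i$.
By Lemma~\ref{null_lmm}, $\rho=1$ on all maps of degree zero in~$P$.
This applies to $u_b^0$ and~$u_b^1$ whenever $\prt b$ is invariant.
Since $\ori$ is continuous along~$u_b^s$, \eqref{jump_e} gives $\theta(\prt b)=0$.
By Lemma~\ref{exist_lmm}, we can therefore assume that $\beta$, and hence~$\rho$,
is defined over~$X$.\\

\noindent
Suppose $u_*[\Si]=0$ in~$H_2^-(X)$.
After a homotopy of~$u$ into~$P$, there is a simplicial 3-chain~$b$ such that
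$u\sqcup u_b^1$ has degree zero in~$P$.
Since $u_b^1$ is homotopic to~$u_b^0$ in~$X$, we obtain $\rho(u)=\rho(u\sqcup u_b^1)=1$.
By the first paragraph, $\rho$ is thus a character of~$H_2^-(X)$.
Changing $\beta$ by this character gives $\ori=\ori_{\beta}$.
\end{proof}

\section{Real-orientable symplectic manifolds}
\label{eg_sec}

\noindent
The next proposition applies, for example, to smooth projective toric varieties
and to smooth projective complete intersections of dimension at least~3.

\begin{prp}\label{sc_prp}
Let $(X,\om,\phi)$ be a compact connected real symplectic manifold such that $H_1(X;\Z_2)=0$
and $H_2(X;\Z)$ has no 2-torsion.
If $(X,\om,\phi)$ admits a weak real orientation, then it admits a real orientation.
\end{prp}

\begin{proof}
Let $c_1=c_1(X,\om)$, and let $H^{\phi}\subset H\equiv H_2(X;\Z)$ be the subgroup of
invariant classes.
By Definition~\ref{weak_dfn},
\begin{equation}\label{c1_e}
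\lr{\beta,A+\phi_*A}=\lr{c_1,A}/2\in\R/\Z\qquad\forall\,A\in H.
\end{equation}
Since $\phi^*c_1=-c_1$, the class $c_1$ vanishes on~$H^{\phi}$, and so does~$2\beta$.
The quotient $H/H^{\phi}$ embeds into~$H$ by $1-\phi_*$ and thus has no 2-torsion.
It follows that $\beta|_{H^{\phi}}$ extends to a homomorphism $H\lra\frac12\Z/\Z$.
Since $H$ has no 2-torsion, there is therefore $\mu\in H^2(X;\Z)$ with $\beta=\mu/2$ on~$H^{\phi}$.
By~\eqref{c1_e} and the vanishing of $H_1(X;\Z_2)$,
$$c_1-\mu+\phi^*\mu=2\mu'$$
for a unique class~$\mu'$.
By the uniqueness, $\phi^*\mu'=-\mu'$, and so $\mu'$ vanishes on~$H^{\phi}$.
Replacing $\mu$ by $\mu+\mu'$, we can assume that $c_1=\mu-\phi^*\mu$.
Let $L$ be a line bundle with $c_1(L)=\mu$.
Since $H_1(X;\mathbb Q)=0$, rank~1 real bundle pairs over~$X$ with the same first Chern class
are isomorphic; see \cite[Lemma~2.7]{Teh} and the proof of \cite[Proposition~4.1]{GZ}.
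This provides~$\psi$. It remains to show that $w_2(X^{\phi})=\mu|_{X^{\phi}}$ mod~2.\\

\noindent
Let $\lambda$ be a cocycle representing~$\mu$, and let $f\in C_2(X^{\phi})$ be a cycle mod~2.
The group $H_1(X;\Z)$ has odd order.
After replacing $f$ by an odd multiple, we thus have $\prt f=2\prt a$ for some $a\in C_2(X)$.
The chains $a-\phi_*a$ and $z=f-a-\phi_*a$ are then cycles.
Evaluating $c_1=\mu-\phi^*\mu$ on the first gives $\kappa(a)=\lambda(a)-\lambda(\phi_*a)$.
The second is invariant, and so
$$w(f)+\kappa(a)=\theta(z)=\lambda(z)=\lambda(f)+\kappa(a)\mod 2.$$
Thus, $w(f)=\lambda(f)$ mod~2.
\end{proof}

\noindent
As an illustration, let $X$ be the blowup of~$\P^3$, with the standard conjugation, at a real point.
The equation $c_1=\mu-\phi^*\mu$ forces $\mu=c_1/2$, which is nonzero mod~2 on the real part
of the exceptional divisor.
Since $X^{\phi}$ is an orientable 3-manifold, $w_2(X^{\phi})=0$.
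Thus, $X$ has no weak real orientation.
The resulting non-orientability is visible directly:
the real lines in the exceptional divisor form a regular moduli space diffeomorphic to~$\R\P^2$.

\begin{eg}\label{HW_eg}
Let $Q=\R^n/\Gamma$ be a closed oriented flat manifold with translation lattice~$\Lambda$.
Let $X$ be the quotient of~$\C^n$ by the group generated by the complexified action of~$\Gamma$
and by the translations in~$\fI\Lambda$.
This is a compact K\"ahler manifold with trivial canonical bundle.
The conjugation on~$\C^n$ descends to an anti-symplectic involution~$\phi$,
and $Q$ is a component of~$X^{\phi}$.
The pair $(TX,\nd\phi)$ is the pullback of $TQ\otimes\C$ by the invariant projection
$\mathrm{Re}\colon X\lra Q$.
Over $Q$ with the trivial involution, $\beta=w/2$ is a mod~2 real orientation.
It pulls back to one on~$X$.
On the other hand, a real orientation on~$X$ would make $w_2(Q)$ the reduction of an integral class,
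so that $Q$ would be spin$^c$.
The Hantzsche-Wendt manifolds are oriented flat manifolds that exist in every odd dimension $n\ge3$
and are not spin$^c$ for $n\ge5$; see~\cite{LPS}.
In every odd dimension $n\ge5$, all of Theorem~\ref{prop_thm} thus applies to manifolds
that have no real orientation.
\end{eg}

\begin{eg}\label{Enr_eg}
Let $E=\C/(\Z+\fI\Z)$ with the involution $z\mapsto\ov z+1/2$.
Let $S$ be a real Enriques surface whose real locus has a component $F\approx\R\P^2$;
such surfaces exist by~\cite{DK}.
The product involution~$\phi$ on the projective threefold $X=E\times S$ has no fixed points.\\

\noindent
The map $p=\mathrm{Re}\,z\colon X\lra\R/\Z$ satisfies $p\circ\phi=p+1/2$.
Triangulate $X$ so that $p^{-1}(0)$ is a subcomplex.
Every anti-invariant simplicial 3-cycle is then $b-\phi_*b$ for a chain~$b$
supported in $p^{-1}([0,1/2])$.
Since $\prt b$ is invariant, it equals $a+\phi_*a$ for a cycle~$a$ in~$p^{-1}(0)$.
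Thus, $\theta(\prt b)=\lr{c_1(X),a}$ mod~2, which vanishes because $c_1(X)$ is a torsion class.
By Lemma~\ref{exist_lmm} and Theorem~\ref{prop_thm}, all moduli spaces of real maps to~$X$
are orientable.\\

\noindent
A mod~2 real orientation would give $w_2(X)=\varpi+\phi^*\varpi$ for some $\varpi\in H^2(X;\Z_2)$.
Such a class vanishes on $[\{0\}\times F]\in H_2(X;\Z_2)$, because the latter is $\phi_*$-invariant.
However, the restriction of $TX$ to $\{0\}\times F$ is $\C\oplus(TF\otimes\C)$,
whose second Stiefel-Whitney class is $w_1(F)^2\ne0$.
Thus, $X$ has neither a mod~2 real orientation nor a real orientation.
By Theorem~\ref{class_thm}, no coherent system for~$X$ takes values in~$\cO$.
\end{eg}

\begin{eg}\label{exact_eg}
Let $K$ be a connected non-orientable 3-manifold and $X=T^*(K\times S^2)$.
Let $\phi$ be the lift of the antipodal involution of~$S^2$, composed with
the fiberwise multiplication by~$-1$.
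Since $\om$ is exact and $X^{\phi}=\emptyset$, every real $J$-holomorphic map to~$X$
is a constant map from a doublet.
By~\ref{O4} with $L$ trivial, $\ori_{\C}$ does not depend on the choice of~$\Si_1$ for such a map.
All unperturbed moduli spaces are therefore orientable, for every~$J$.\\

\noindent
Let $\alpha$ be an orientation-reversing loop in~$K$.
The product of~$\alpha$ with the equator of~$S^2$ bounds in~$X$.
It equals $a+\phi_*a$, where $a$ is the product of~$\alpha$ with a half of the equator.
Over this torus, $\Ltop_{\C}(TX,\nd\phi)$ is the complexification of the M\"obius line bundle
over~$\alpha$.
The ratio of a unit section of this complexification and its conjugate has odd degree
along~$\alpha$, and so $\kappa(a)$ is odd.
Thus, condition~\ref{theta_it} of Theorem~\ref{main_thm} fails for~$X$.
\end{eg}

\end{document}
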